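\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\hnabla}{\widehat{\nabla}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\amc}{\mathcal{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\detN}{\operatorname{det}_{N}}

\begin{document}
\title[Homogeneous functions and affine spheres]{A short proof of Fox's theorem on homogeneous functions and affine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of D.~J.~F. Fox, an affinely homogeneous function has affine spheres with the corresponding center as its level sets exactly when its Hessian determinant is a nonzero multiple of a power or an exponential of the function. This is deduced here from the definition of the equiaffine normal and the determinant of one block diagonal matrix. The same computation covers both implications, proper and improper spheres, all signatures, and disconnected level sets.
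\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\rea^{n+1}$, $n\geq 1$, carries its flat connection $\hnabla$ and a parallel volume form $\Psi$. A basis is \emph{unimodular} if $\Psi$ takes the value $\pm1$ on it. Given a smooth function $F$, write its Hessian $g=\hnabla dF$ as a matrix $A$, and $dF$ as a column $b$, in a unimodular basis, and put
\begin{equation}\label{hu}
\HH(F)=\det A,\qquad \UU(F)=b^{t}(\adj A)b=-\det\begin{pmatrix}A&b\\ b^{t}&0\end{pmatrix}.
\end{equation}
Neither quantity depends on the choice of unimodular basis. Where $\HH(F)\neq0$, the $g$-gradient $F^{\sharp}=A^{-1}b$ is defined, and $dF(F^{\sharp})=\UU(F)/\HH(F)$.

Fix $\epsilon\in\{0,1\}$ and $v\in\rea^{n+1}$. Put $\gamma_{t}(x)=v+e^{t}(x-v)$ if $\epsilon=0$, and $\gamma_{t}(x)=x+tv$ if $\epsilon=1$. The functions considered here are continuous on an open set $\Omega\subset\rea^{n+1}$, are smooth where $\lambda F+\alpha\neq0$, and satisfy
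\begin{equation}\label{hom}
F(\gamma_{t}(x))=e^{\lambda t}F(x)+\alpha t\qquad\text{whenever } x,\gamma_{t}(x)\in\Omega.
\end{equation}
Such an $F$ will be called \emph{affinely homogeneous} if the real constants $\lambda$ and $\alpha$ are as in one of the following rows. The rows describe positive, logarithmic, and translational homogeneity, and each defines a model function $\phi_{0}$.
\begin{equation}\label{types}
\begin{array}{llll}
\epsilon=0,&\alpha=0,&\lambda\neq0,1,\qquad&\phi_{0}(r)=|r|^{(n+1)(\lambda-2)/\lambda};\\[2pt]
\epsilon=0,&\alpha\neq0,&\lambda=0,&\phi_{0}(r)=e^{-2(n+1)r/\alpha};\\[2pt]
\epsilon=1,&\alpha=0,&\lambda\neq0,&\phi_{0}(r)=r^{n+1}.
\end{array}
\end{equation}
These are exactly the parameters allowed in \cite[Theorem 1.1]{Fox}.

Along a hypersurface $\Sigma$ with transversal $N$, the decompositions
\[
\hnabla_{X}Y=\nabla_{X}Y+h(X,Y)N,\qquad \hnabla_{X}N=-S(X)+\tau(X)N,
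\]
for tangent fields $X$ and $Y$, define the second fundamental form $h$, the shape operator $S$, and a one-form $\tau$. Write $\detN h=\det\big(h(X_{i},X_{j})\big)$, where $X_{1},\dots,X_{n}$ are any tangent vectors completing $N$ to a unimodular basis. If $\Sigma$ is co-oriented and $h$ is nondegenerate, the \emph{equiaffine normal} is by definition the unique co-oriented transversal satisfying
\begin{equation}\label{blaschke}
\tau=0,\qquad |\detN h|=1
\end{equation}
(see \cite[Section II.3]{NS}). Its $h$ is the \emph{equiaffine metric}, and $\amc=n^{-1}\operatorname{tr}S$ is the \emph{affine mean curvature}. The hypersurface is a \emph{proper affine sphere} if the lines spanned by this normal pass through one point, the \emph{center}, and an \emph{improper affine sphere} if they are parallel.

As in \cite{Fox}, the components of a disconnected affine sphere are also required to have the same affine mean curvature and equiaffine metrics of the same signature modulo $4$. An equiaffine metric with $q$ negative eigenvalues has signature $n-2q$ and $\detN h=(-1)^{q}$. So the requirement on signatures says just that \emph{$\detN h$ is constant on all of $\Sigma$}.

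\begin{theorem}[D.~J.~F. Fox, {\cite[Theorem 1.1]{Fox}}]\label{main}
Let $F$ be affinely homogeneous on $\Omega$, and let $I$ be an open interval on which $\lambda r+\alpha$ has no zero. Put $\Omega_{I}=F^{-1}(I)$ and $\Sigma_{r}=F^{-1}(r)$, and co-orient level sets by $-\sgn(\UU(F)\HH(F))F^{\sharp}$. Of the following statements, {\rm(1)}, {\rm(2)}, and {\rm(3)} are equivalent if $\epsilon=0$, and {\rm(1)}, {\rm(2)}, and {\rm(4)} are equivalent if $\epsilon=1$.
\begin{enumerate}
\item $\HH(F)=\phi(F)$ on $\Omega_{I}$ for some function $\phi:I\to\rea\setminus\{0\}$.
\item $\UU(F)=\psi(F)$ on $\Omega_{I}$ for some function $\psi:I\to\rea\setminus\{0\}$.
\item Every $\Sigma_{r}$, $r\in I$, is a proper affine sphere centered at $v$.
\item Every $\Sigma_{r}$, $r\in I$, is an improper affine sphere whose equiaffine normal is a constant multiple of $v$, the same on all its components.
\end{enumerate}
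If they hold, then on each connected component of $F(\Omega_{I})$ there is a constant $B\neq0$ such that
\begin{equation}\label{forms}
\phi(r)=B\phi_{0}(r),\qquad \psi(r)=\frac{\lambda r+\alpha}{\lambda-1+\epsilon}\,\phi(r),
\end{equation}
and, in the three cases of \eqref{types} respectively, $\Sigma_{r}$ has affine mean curvature
\begin{equation}\label{mc}
\amc=\begin{cases}
\sgn(\lambda r)\,|\lambda-1|^{-\frac{1}{n+2}}\,|\lambda|^{-\frac{n+1}{n+2}}\,|B|^{\frac{1}{n+2}}\,|r|^{-\frac{2(n+1)}{\lambda(n+2)}},\\[2pt]
\sgn(\alpha)\,|\alpha|^{-\frac{n+1}{n+2}}\,|B|^{\frac{1}{n+2}}\,e^{-\frac{2(n+1)r}{\alpha(n+2)}},\\[2pt]
0.
\end{cases}
\end{equation}
\end{theorem}

No convexity or connectedness is assumed, nor any regularity of $\phi$ or $\psi$. The statement corrects two details in the arXiv version of \cite{Fox}. First, the exponent of $|r|$ in \eqref{mc} is misprinted there. Second, a single constant $B$ is asserted there. Theorem \ref{main} gives a single constant whenever $F(\Omega_{I})$ is an interval, for instance if no $\Sigma_{r}$ with $r\in I$ is empty, or if $\Omega$ is connected. Otherwise the assertion can fail. Examples for both points are given in section \ref{complements}.

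The proof in \cite{Fox} first finds the equiaffine normal of an arbitrary level set. This is the formula of J. Hao and H. Shima \cite{HS}, which involves the inverse of the Hessian and third derivatives of $F$. The formula is then specialized to homogeneous $F$ and analyzed separately for $\epsilon=0$ and $\epsilon=1$, and the signs of $\HH(F)$ on different components are compared. Finally $\phi$ is shown to be differentiable and is found from a differential equation. The later treatment of the translational case in \cite[Lemma 2.2 and Theorem 2.3]{FoxLSA} derives the formula for the normal more directly, but otherwise follows the same plan. The logarithmic case appears for convex $F$ in \cite{FoxSchwarz}, and in any signature in R. Hildebrand's \cite[Corollary 2.4]{Hil}, where it comes from computing the Tchebycheff form in terms of third derivatives of $F$.

The proof in section \ref{proofsection} needs no formula for the normal of a general level set. Statements (3) and (4) prescribe the direction of the normal, so it suffices to test transversals in that direction against \eqref{blaschke}. The result is the identity
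\[
\UU(F)=k^{n+2}\detN h,\qquad k=-dF(N)>0.
\]
For the equiaffine normal, the absolute value of $\UU(F)$ thus records the scale of the normal, and the sign of $\UU(F)$ records the signature modulo $4$. These are precisely the data that must agree across the components of an affine sphere. No third derivatives of $F$ occur and no differential equation is solved. The inverse Hessian is used only to read off the co-orientation specified in the statement.

The ingredients are not new. Testing a radial transversal against \eqref{blaschke} is a classical device, which underlies Tzitzeica's description of proper affine spheres by Gauss curvature and support function (see \cite[Proposition 4.5]{Kla} for the convex case). The argument closest to the present one is Fox's \cite[Lemma 3.9]{FoxCov}, which uses this device for concave functions homogeneous of degree one. The relation between $\UU(F)$ and the determinant of the second fundamental form can be found in \cite[Section 2]{FoxLevel}. The orthogonal splitting of the Hessian is in \cite{Lof}, \cite[Theorem 2.2]{Hil}, and \cite[Lemma 2.6]{Fox}, where the last uses it only to control nondegeneracy and signature. The contribution here is to show that, when signs are kept, these ingredients give the whole of Theorem \ref{main} in one computation. None of the results just cited is used in the proof.

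\section{Transversals along the dilation field and the proof of Theorem \ref{main}}\label{proofsection}
Put $\delta=1-\epsilon$ and $\mu=\lambda-\delta$; by \eqref{types}, $\mu\neq0$. The flow $\gamma_{t}$ is generated by the field $E$ equal to $x-v$ if $\epsilon=0$ and to $v$ if $\epsilon=1$, so $\hnabla_{X}E=\delta X$ for every $X$. Differentiating \eqref{hom} at $t=0$, and then differentiating the result in $x$, gives Euler's identities on $\Omega_{I}$:
\begin{equation}\label{euler}
dF(E)=\lambda F+\alpha,\qquad g(E,\,\cdot\,)=\mu\,dF.
\end{equation}
In particular, for $r\in F(\Omega_{I})$ the set $\Sigma_{r}$ is a smooth hypersurface transverse to $E$.

\begin{lemma}\label{key}
Let $r\in F(\Omega_{I})$ and $c=\lambda r+\alpha$. For any smooth function $k>0$ on $\Sigma_{r}$, the transversal $N=-(k/c)E$ satisfies, along $\Sigma_{r}$,
\begin{equation}\label{four}
\tau=d\log k,\qquad S=\frac{\delta k}{c}\Id,\qquad \UU(F)=k^{n+2}\detN h,\qquad \HH(F)=\frac{\mu}{c}\,\UU(F).
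\end{equation}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be tangent to $\Sigma_{r}$. The first two identities follow from $\hnabla_{X}N=k^{-1}dk(X)N-(\delta k/c)X$. By \eqref{euler}, $dF(N)=-k$, $g(N,X)=0$, and $g(N,N)=\mu k^{2}/c$. Differentiating $dF(Y)=0$ along $X$ gives $g(X,Y)=-dF(\hnabla_{X}Y)=kh(X,Y)$. Hence, in a unimodular basis $N,X_{1},\dots,X_{n}$ with the $X_{i}$ tangent to $\Sigma_{r}$,
\[
A=\begin{pmatrix}\mu k^{2}/c&0\\0&k\,h(X_{i},X_{j})\end{pmatrix},\qquad b=\begin{pmatrix}-k\\0\end{pmatrix}.
\]
Substituting in \eqref{hu} gives the last two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last identity in \eqref{four} shows that (1) and (2) are equivalent and gives the expression for $\psi$ in \eqref{forms}. Affine spheres are nondegenerate, so by \eqref{four} with $k=1$, each of (1)--(4) implies $\UU(F)\HH(F)\neq0$ on $\Omega_{I}$. The co-orienting field is then defined, and $dF$ takes on it the negative value $-|\UU(F)/\HH(F)|$. Thus the transversals of Lemma \ref{key} are exactly the co-oriented transversals proportional to $E$.

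Assume (2), and on a nonempty $\Sigma_{r}$ take the constant $k=|\psi(r)|^{1/(n+2)}$. By \eqref{four}, $\tau=0$ and $\detN h=\sgn\psi(r)$. So $\Sigma_{r}$ is nondegenerate, and its equiaffine normal is the constant multiple $N$ of $E$. Both $\detN h$ and
\begin{equation}\label{mcshort}
\amc=\frac{\delta k}{c}=\frac{\delta\,|\psi(r)|^{1/(n+2)}}{\lambda r+\alpha}
\end{equation}
are constant on all of $\Sigma_{r}$. This is (3) if $\epsilon=0$ and (4) if $\epsilon=1$.

Conversely, assume (3) or (4), according to the value of $\epsilon$. The equiaffine normal of a nonempty $\Sigma_{r}$ is proportional to $E$, so it is $N=-(k/c)E$ for some function $k>0$. Since $\tau=0$, $k$ is locally constant. It has the same value on all components, because they share the mean curvature $k/c$ in (3) and the normal $-(k/c)v$ in (4). They also share the value $\detN h=\pm1$. Hence $\UU(F)=k^{n+2}\detN h$ is a nonzero constant $\psi(r)$ on $\Sigma_{r}$. Setting $\psi(r)=1$ when $\Sigma_{r}$ is empty gives (2).

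It remains to find $\phi$. The linear part of $\gamma_{t}$ is $e^{\delta t}\Id$, so taking Hessian determinants in \eqref{hom} at a point of $\Sigma_{r}$ gives, for small $t$,
\[
\phi(e^{\lambda t}r+\alpha t)=e^{(n+1)(\lambda-2\delta)t}\phi(r).
\]
By \eqref{types}, $\phi_{0}$ obeys the same rule. Because $\lambda r+\alpha\neq0$, the numbers $e^{\lambda t}r+\alpha t$ fill a neighborhood of $r$. Therefore $\phi/\phi_{0}$ is locally constant on $F(\Omega_{I})$, which completes the proof of \eqref{forms}. Substituting \eqref{forms} in \eqref{mcshort} gives \eqref{mc}.
\end{proof}

The condition $\mu\neq0$ was needed only to pass between $\HH(F)$ and $\UU(F)$ and to define $F^{\sharp}$. If the level sets are co-oriented toward decreasing $F$, the same argument shows that (2) and (3) are equivalent also in the excluded degree $\lambda=1$.

\section{Constants and centers}\label{complements}
This section is not needed for the proof. It justifies the two corrections made in the statement, and settles a point about centers raised in \cite{Fox}.

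\subsection{}
The exponent of $|r|$ printed in \cite{Fox} is $\frac{\lambda-2}{\lambda}-\frac{n+1}{n+2}$, which agrees with that in \eqref{mc} only for $\lambda=2$. For $F=|x|^{\lambda}$ and the standard volume form, $\Sigma_{r}$ is the round sphere of radius $\rho=r^{1/\lambda}$. Its affine mean curvature is $\pm\rho^{-2(n+1)/(n+2)}$, in agreement with \eqref{mc}.

To see that $B$ can vary, let $\Omega$ be the union of the open balls of radius $1/10$ about $e_{1}$ and $-e_{1}$. Let $F=|x|^{2}$ on the first ball and $F=4|x|^{2}$ on the second. No ray from the origin meets both balls, so \eqref{hom} holds with $\epsilon=\alpha=0$, $v=0$, and $\lambda=2$. The images of the two balls under $F$ are disjoint, so (1) holds with $I=(0,\infty)$. Here $\phi_{0}=1$, and $B$ equals $2^{n+1}$ on one image and $8^{n+1}$ on the other.

\subsection{}
After stating his theorem, Fox suggests that a common center of the level sets ought to coincide automatically with $v$. For proper spheres and $\epsilon=0$ this is so.

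\begin{lemma}
In the setting of Theorem \ref{main}, let $\epsilon=0$ and $\Omega_{I}\neq\emptyset$. If all the $\Sigma_{r}$, $r\in I$, are proper affine spheres with the same center $w$, then $w=v$.
\end{lemma}

\begin{proof}
Applying $\gamma_{t}$ to a hypersurface and its transversal preserves the condition $\tau=0$ and multiplies $\detN h$ by a constant, which a constant rescaling of $N$ removes. So $\gamma_{t}$ carries normal lines to normal lines. Choose a nonempty open piece $V$ of a level set and $t\neq0$, both so small that $\gamma_{t}(V)\subset\Omega_{I}$. Then $\gamma_{t}(V)$ is also a piece of a level set, so every normal line of $V$ contains both $w$ and $\gamma_{-t}(w)$. If these points were distinct, $V$ would be contained in a line transverse to it, which is impossible. Hence $\gamma_{-t}(w)=w$, that is, $w=v$.
\end{proof}

The analogous statement for $\epsilon=1$ is false. On the region where the radicand is positive, the function
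\[
F=\exp\Big(x_{1}-\sqrt{x_{n+1}-x_{2}^{2}-\dots-x_{n}^{2}}\Big)
\]
is translationally homogeneous with $\lambda=1$ and $v=e_{1}$. Its level set $\Sigma_{r}$ is an open part of the paraboloid $x_{n+1}=(x_{1}-\log r)^{2}+x_{2}^{2}+\dots+x_{n}^{2}$. All the level sets are therefore improper affine spheres with normals parallel to $e_{n+1}$, and not to $v$.

\begin{thebibliography}{99}

\bibitem{FoxSchwarz}
D.~J.~F. Fox, \emph{A Schwarz lemma for K\"ahler affine metrics and the canonical potential of a proper convex cone}, arXiv:1206.3176.

\bibitem{Fox}
D.~J.~F. Fox, \emph{Functions dividing their Hessian determinants and affine spheres}, arXiv:1307.5394.

\bibitem{FoxLevel}
D.~J.~F. Fox, \emph{Equiaffine geometry of level sets and ruled hypersurfaces with equiaffine mean curvature zero}, arXiv:1503.09108.

\bibitem{FoxLSA}
D.~J.~F. Fox, \emph{Left-symmetric algebras and homogeneous improper affine spheres}, arXiv:1707.08896.

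\bibitem{FoxCov}
D.~J.~F. Fox, \emph{Covolume products of invariant convex bodies and hyperbolic affine spheres}, arXiv:2611.36372.

\bibitem{HS}
J.~H. Hao and H. Shima, \emph{Level surfaces of nondegenerate functions in $\rea^{n+1}$}, Geom. Dedicata \textbf{50} (1994), 193--204.

\bibitem{Hil}
R. Hildebrand, \emph{Centro-affine hypersurface immersions with parallel cubic form}, arXiv:1208.1155.

\bibitem{Kla}
B. Klartag, \emph{Affine hemispheres of elliptic type}, St. Petersburg Math. J. \textbf{29} (2018), 107--138; arXiv:1508.00474.

\bibitem{Lof}
J. Loftin, \emph{Affine spheres and K\"ahler--Einstein metrics}, Math. Res. Lett. \textbf{9} (2002), 425--432.

\bibitem{NS}
K. Nomizu and T. Sasaki, \emph{Affine differential geometry}, Cambridge Tracts in Mathematics, vol.~111, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
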